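\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\rbar}{{\overline{r}}}
\newcommand{\sbar}{{\overline{s}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\ctimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\tr}{tr}
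\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Cohen--Macaulay crystalline deformation rings]{A Short Proof of Bao's Theorem on Cohen--Macaulay Crystalline Deformation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao proved that, under mild hypotheses, the weight $k$ crystalline deformation ring of a two-dimensional mod-$p$ representation of $G_{\Q_p}$ is Cohen--Macaulay when $k$ is less than $p$ times the Serre weight. We give a shorter proof. It bounds the dimension of one space of mod-$p$ eigenforms and then runs the Taylor--Wiles argument on a single sequence of Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main result of \cite{Bao} on the singularities of crystalline deformation rings. We start with the notation and hypotheses.

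Let $p\ge 3$ be a prime, and let $\Oh$ be the ring of integers of a finite extension $L/\Q_p$, with uniformizer $\varpi$ and residue field $\F$. Let $\rbar:G_{\Q_p}\to\GL_2(\F)$ be continuous, let $k\ge1$, and let $\psi$ be a crystalline lift of $\det\rbar$ of Hodge--Tate weight $k-1$. We write
\[
R_\rbar(k)=R_\rbar^{\Box,\psi}(k)
\]
for the reduced $\Oh$-flat quotient of the universal lifting ring whose $\Qpbar$-points are the crystalline lifts of $\rbar$ with determinant $\psi$ and Hodge--Tate weights $\{0,k-1\}$ \cite{Kis08}. Let $\epsilon$ be the mod-$p$ cyclotomic character, and let $k(\rbar)$ be the Serre weight in Edixhoven's normalization \cite[\S4]{Edi}, for which $k(\rbar)=1$ exactly when $\rbar$ is unramified.

\begin{assumption}\label{ass}
One of the following holds.
\begin{enumerate}
\item[(a)] $\rbar$ is semisimple.
\item[(b)] $\rbar$ is a non-split extension $\left(\begin{smallmatrix}\chi_1&*\\0&\chi_2\end{smallmatrix}\right)$ with $\chi_1/\chi_2\ne1,\epsilon^{\pm1}$.
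\item[(c)] $\rbar$ extends to an odd representation of $G_\Q$ that is absolutely irreducible on $G_{\Q(\zeta_p)}$.
\end{enumerate}
\end{assumption}

\subsection{Main Theorem}
The Cohen--Macaulay property of local deformation rings is what allows one to pass from $R[1/p]=\T[1/p]$ to $R=\T$; see \cite[\S8]{HP}. In small weight it follows from Fontaine--Laffaille theory. Hu and Pa\v{s}k\=unas \cite[Theorem 7.5]{HP} reached $k\le 2p+1$ for $\rbar$ with scalar endomorphisms, with one exception when $p=3$. The following result is \cite[Theorem 1.1.2]{Bao}, together with its extension there to case (c).

\begin{thm}[Bao]\label{thm_main}
Under Assumption \ref{ass}, the ring $R_\rbar(k)$ is Cohen--Macaulay for $k(\rbar)\le k<pk(\rbar)$.
\end{thm}

The density and quaternionic multiplicity-one theorems of \cite{Bao} are not treated here.

\subsection{Overview of the Proof}

\subsubsection{Main Construction}
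For $k\ge2$, the reduction of the trace of crystalline Frobenius is constant on each irreducible component of $\Spec R_\rbar(k)$. Let $R_\rbar(k)_u$ be the reduced quotient given by the components on which it equals $u\in\F$. We deduce the theorem from the following statement.

\begin{prop}\label{prop_key}
Let $\sbar:G_{\Q_p}\to\GL_2(\F)$ satisfy (a) or (c), let $k\ge2$, and let $L$ be large enough. There are integers $e_u\ge0$, for $u\in\F$, such that:
\begin{enumerate}
\item $\sum_u e_u\le n$ whenever $n\ge0$ and $k<p^nk(\sbar)$;
\item if $R_\sbar(k)_u\ne0$, then $e_u\ge1$;
\item if $e_u=1$, then $R_\sbar(k)_u$ is Cohen--Macaulay.
\end{enumerate}
\end{prop}

Here $e_u$ is the dimension of a space of mod-$p$ eigenforms for the Hecke operators prime to $p$, and (1) is an induction on $n$. When $e_u=1$, Nakayama's lemma shows that the global deformation ring surjects onto the full Hecke algebra at every Taylor--Wiles level. Patching these surjections gives (3). Cases (a) and (c) of the theorem use $n=1$, and case (b) uses $n\le2$.

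\subsubsection{Relation to Earlier Work}
Following a construction of Emerton, Bao first shows that the ring $R_\rbar(k)[\alpha_p]$, obtained by adjoining the Frobenius trace, is Cohen--Macaulay, and then determines when it equals $R_\rbar(k)$. Our proof is shorter for three reasons.
\begin{itemize}
\item We work with $R_\rbar(k)$ directly and use the bound on $k$ only at the base level. This removes the duality theory for the prime-to-$p$ Hecke algebra, the study of its cokernel in the full Hecke algebra, and the ultrapatching of exact sequences.
\item We twist the global representation until it has no inertia invariants at the primes $\ell$ of the level. Then all lifts have the same conductor at $\ell$, and $U_\ell=0$. This removes minimal deformation conditions, the separate treatment of vexing primes, and the case analysis expressing $U_\ell$ in terms of traces.
\item The same count of eigenforms handles non-split $\rbar$. This removes non-ordinary Serre weights and the regularity of ordinary deformation rings.
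\end{itemize}

Several ideas are taken from \cite{Bao}: Emerton's idea of patching coherent cohomology and using $q$-expansions, the use of Katz's theorem on the kernel of $\theta$, dihedral globalization, and the use of \cite{Pas17} to reach non-split representations. The case $n=1$ of Lemma \ref{lem_count} is essentially an argument in \cite[\S4.3]{Bao}, and the use of $\theta$ to dispense with $T_p$ goes back to weight two arguments of Ribet and Wiles; see \cite[Chapter 2]{Wil}. Obtaining Cohen--Macaulay rings from cyclic faithful modules is the method of \cite[\S7]{HP}. Like \cite{Bao}, we quote the deep fact that every component of a crystalline deformation ring is automorphic (Theorem \ref{thm_points}). It concerns only generic fibers and holds in all weights, including those in which $R_\rbar(k)$ is not Cohen--Macaulay.

\subsubsection{Organization of the Paper}
Section \ref{sec_prelim} states the results we quote and proves (1) and (2) of Proposition \ref{prop_key}. Section \ref{sec_patch} proves (3), and Section \ref{sec_app} deduces Theorem \ref{thm_main}.

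\subsection*{Notation and Conventions}
Frobenius elements are arithmetic, $I_\ell$ is inertia at $\ell$, and the cyclotomic character $\chi_\cyc$ has Hodge--Tate weight $1$. The representation of an eigenform $f$ is normalized by $\tr\rho_f(\Frob_\ell)=a_\ell(f)$. The zero ring counts as Cohen--Macaulay.

Enlarging $L$ does not affect the theorem, so we do so freely. In particular, $\F$ contains all eigenvalues of our residual representations, and the components of our generic fibers are geometrically irreducible. An unramified twist of $\rbar$ changes neither $k(\rbar)$ nor the isomorphism class of $R_\rbar(k)$, and only rescales the index $u$. Since $p$ is odd, two choices of $\psi$ differ by the square of a residually trivial unramified character, so the choice of $\psi$ is immaterial.

\section{Preliminaries}\label{sec_prelim}

\subsection{Commutative Algebra}\label{sec_ca}
We use two standard facts.
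\begin{enumerate}
\item[(A1)] Let $A\to A'$ be a flat local map of Noetherian local rings. If $A'$ is Cohen--Macaulay, then so is $A$. The converse holds if the closed fiber is Cohen--Macaulay \cite[\S23]{Mat}.
\item[(A2)] Let $A$ and $B$ be reduced, flat, complete local Noetherian $\Oh$-algebras with residue field $\F$, whose generic fibers have geometrically irreducible components. Then $A\ctimes_\Oh B$ is reduced and flat over $A$. Its irreducible components are the products of those of $A$ and $B$, and relative dimensions over $\Oh$ add. See \cite[Lemma 3.3]{BLGHT} and \cite[Lemma 3.4.12]{Kis09a}.
\end{enumerate}

\subsection{Crystalline Deformation Rings}\label{sec_crys}
Let $k\ge2$. The ring $R_\rbar(k)[1/p]$ is regular and equidimensional of dimension $4$ \cite{Kis08}. For a point $r$ of it, let $\alpha_p(r)$ be the trace of Frobenius on $D_{\rm cris}(r^\vee)$. This is a $p$-adic integer, and we write $u(r)$ for its reduction. By weak admissibility, either $r$ is irreducible and $u(r)=0$, or $r$ has an unramified quotient character $\eta$ and $u(r)=\overline\eta(\Frob_p)$. For an eigenform $f$ of weight $k$ and level prime to $p$, we have $\alpha_p(\rho_f|_{G_{\Q_p}})=a_p(f)$ \cite{Sai}.

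The function $\alpha_p$ lies in the normalization of $R_\rbar(k)$ \cite[Corollary 2.11]{CEGGPS}. The normalization of a complete local domain is local, so $u(r)$ is constant on each irreducible component. This justifies the definition of $R_\rbar(k)_u$.

Now let $\rbar$ be as in (b) and put $\sbar=\chi_1\oplus\chi_2$. Let $P$ be the universal deformation ring of $\rbar$ and $V$ the versal deformation ring of $\sbar$, both with determinant $\psi$. Let $P_u$ and $V_u$ be their reduced $\Oh$-flat quotients whose points are the crystalline $r$ of weights $\{0,k-1\}$ with $u(r)=u$. The following is proved in \cite[\S\S5--6]{Pas17}, following \cite{HT}.

\begin{thm}[Hu--Tan, Pa\v{s}k\=unas]\label{thm_versal}
There is an isomorphism $V\cong P\llbracket x,y\rrbracket/(xy-c)$, compatible with traces, for some $c$ in the maximal ideal of $P$. It induces $V_0\cong P_0\llbracket x,y\rrbracket/(xy-c)$. If $u\ne0$ and $P_u\ne0$, it identifies $V_u$ with a power series ring in one variable over $P_u$.
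\end{thm}

\begin{cor}\label{cor_descent}
Suppose that $R_\rbar(k)_u\ne0$. Then $R_\sbar(k)_u\ne0$, and if $R_\sbar(k)_u$ is Cohen--Macaulay, then so is $R_\rbar(k)_u$.
\end{cor}

\begin{proof}
Lifting rings are power series rings over versal rings \cite[Proposition 2.1]{KW}, so $R_\rbar(k)_u$ and $R_\sbar(k)_u$ are power series rings over $P_u$ and $V_u$. The ring $V_u$ is flat over $P_u$: for $u=0$ it is free with basis $1,x$ over $P_0\llbracket x+y\rrbracket$. Now apply (A1).
\end{proof}

\subsection{Global Galois Representations}\label{sec_global}
From here to the end of Section \ref{sec_patch}, $\sbar$ satisfies (a) or (c), and $k\ge2$.

\begin{lem}\label{lem_global}
There is an odd representation $\rhobar:G_\Q\to\GL_2(\F)$, of prime-to-$p$ conductor $N$, such that:
\begin{enumerate}
\item $\rhobar|_{G_{\Q(\zeta_p)}}$ is absolutely irreducible;
\item $\rhobar|_{G_{\Q_p}}$ is an unramified twist of $\sbar$;
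\item $\rhobar^{I_\ell}=0$ for every prime $\ell\mid N$;
\item $N$ has a prime factor $\ell_1\ge5$ with $\ell_1\not\equiv1\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find an odd $\rhobar_0$ satisfying (1) and (2). In case (c) it is given. In case (a), $\sbar$ is either a sum of two characters or induced from a character of the unramified quadratic extension of $\Q_p$. Take an imaginary quadratic field $K$ in which $p$ is split or inert accordingly, and a prime $\ell_0\ne p$ split in $K$. Finitely many local characters of finite order are the restrictions of a global character of finite order \cite[Lemma 4.1.1]{CHT}. So there is a character $\mu:G_K\to\F^\times$ that restricts to the given characters above $p$ and is ramified at exactly one prime above $\ell_0$. Then $\rhobar_0=\Ind_{G_K}^{G_\Q}\mu$ is odd and restricts to $\sbar$. It satisfies (1), because $K\not\subset\Q(\zeta_p)$ and $\mu$ differs from its conjugate on inertia above $\ell_0$, hence on $G_{K(\zeta_p)}$.

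Let $S$ consist of the primes $\ell\ne p$ where $\rhobar_0$ ramifies and one prime $\ell_1\ge5$ with $\ell_1\equiv-1\pmod p$. For $\ell\in S$, choose an $\F$-valued Dirichlet character $\xi_\ell$ of $\ell$-power conductor whose order is a power of $\ell$ larger than $\#\rhobar_0(G_\Q)$. Then $\xi_\ell^{-1}$ does not occur in $\rhobar_0|_{I_\ell}$, so $\rhobar=\rhobar_0\otimes\prod_{\ell\in S}\xi_\ell$ has all four properties.
\end{proof}

Fix such a $\rhobar$. After twisting, we may assume that $\sbar=\rhobar|_{G_{\Q_p}}$ and $\psi=\chi\chi_\cyc^{k-1}$, where $\chi$ is the Teichm\"uller lift of $\epsilon^{1-k}\det\rhobar$, a Dirichlet character modulo $N$.

Let $f$ be a newform with $\rhobar_f\cong\rhobar$, and let $\ell\mid N$. By (3), $\rho_f$ has no $I_\ell$-invariants. It also has the same Swan conductor at $\ell$ as $\rhobar$. Local-global compatibility \cite{Car86} therefore gives:
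\begin{equation}\label{eq_level}
\text{the level of $f$ has the same $\ell$-part as $N$, and $a_\ell(f)=0$.}
\end{equation}

Let $\Sigma$ be the set of primes dividing $Np$. For $\ell\mid N$, let $R_\ell$ be the universal lifting ring of $\rhobar|_{G_{\Q_\ell}}$ with determinant $\psi$. It is reduced, $\Oh$-flat and equidimensional of relative dimension $3$; see \cite[Theorem 2.5]{Sho} and \cite[Proposition 4.3]{BKM}. Put $R_p=R_\sbar(k)$.

\begin{thm}[Automorphy of components]\label{thm_points}
For each $v\in\Sigma$, choose an irreducible component $C_v$ of $\Spec R_v$. There is a newform $f$ of weight $k$, level $N$ and character $\chi$ such that $\rho_f$ is a deformation of $\rhobar$ and each $\rho_f|_{G_{\Q_v}}$ lies on $C_v$ and on no other component.
\end{thm}

The last condition does not depend on the lift representing the deformation \cite[Lemma 1.2.2]{BLGGT}.

\begin{proof}
This combines two known theorems about an odd $\rhobar$ satisfying Lemma \ref{lem_global}(1). First, $\rhobar$ has a lift of determinant $\psi$, unramified outside $\Sigma$, that lies on any prescribed components of the $R_\ell$ and of a potentially semistable lifting ring of regular weight at $p$. We use the formulation in the main theorem of \cite{EGPZ}; for earlier versions see \cite[Proposition 3.7]{Cal} and \cite[\S8]{HP}.\footnote{For $p=5$, this result and Lemma \ref{lem_TW} exclude the case where the projective image is $\mathrm{PGL}_2(\F_5)$ and cuts out a field containing $\zeta_5$. That cannot occur over $\Q$, since $\mathrm{PGL}_2(\F_5)$ has no cyclic quotient of order $4$.} It applies because $C_p$ is also a component of the semistable lifting ring, which has the same dimension.

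Second, any such lift is modular up to twist. This is the Fontaine--Mazur conjecture, proved in \cite{Kis09b} and completed in \cite{Pas15,HT,Tun}; see the introduction of \cite{Tun}. As our lift is crystalline of weights $\{0,k-1\}$, it comes from a newform of weight $k$ and level prime to $p$ \cite{Sai}. The level is $N$ by \eqref{eq_level}.

Finally, $\rho_f|_{G_{\Q_v}}$ is a regular point of $R_v[1/p]$, so it lies on only one component. For $v=p$ all points are regular. For $v\mid N$ this holds because local components of cusp forms are generic \cite[Lemma 1.3.2]{BLGGT}.
\end{proof}

\subsection{Mod-\texorpdfstring{$p$}{p} Modular Forms}
We use two results on Katz cusp forms of level $\Gamma_1(N)$ in characteristic $p$. Let $\mathrm{Ha}$ be the Hasse invariant, and let $V_p$ be the operator with $(V_ph)(q)=h(q^p)$, which multiplies weights by $p$. Multiplication by $\mathrm{Ha}$ and $V_p$ are injective, and they commute with the diamond operators and the Hecke operators prime to $p$.

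\begin{thm}[Katz \cite{Kat}; see also {\cite[\S4]{Gro}}]\label{thm_katz}
Let $f$ be a cusp form of weight $w$ with $a_m(f)=0$ for all $m$ prime to $p$. Then $f=\mathrm{Ha}^{(w-pw')/(p-1)}V_ph$ for a cusp form $h$ of weight $w'$, where $w'$ is the largest integer with $pw'\le w$ and $w'\equiv w\pmod{p-1}$.
\end{thm}

\begin{thm}[Edixhoven {\cite[Theorem 4.5]{Edi}}, with \cite{CV}]\label{thm_edixhoven}
A cuspidal eigenform of level prime to $p$ that gives rise to $\rhobar$ has weight at least $k(\sbar)$.
\end{thm}

For $w\equiv k\pmod{p-1}$, let $E(w)$ be the space of cusp forms $f$ over $\F$ of weight $w$, level $\Gamma_1(N)$ and character $\overline\chi$ such that
\[
T_\ell f=\tr\rhobar(\Frob_\ell)f\quad(\ell\nmid Np),\qquad U_\ell f=0\quad(\ell\mid N).
\]
No condition is imposed at $p$.

\begin{lem}\label{lem_count}
If $n\ge0$ and $w<p^nk(\sbar)$, then $\dim_\F E(w)\le n$.
\end{lem}

\begin{proof}
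If $E(w)\ne0$, then $E(w)\otimes\overline\F$ contains an eigenvector for $T_p$. So the case $n=0$ is Theorem \ref{thm_edixhoven}. Let $n\ge1$. If $f\in E(w)$ has $a_1(f)=0$, then $a_m(f)=a_1(T_mf)=0$ for all $m$ prime to $p$. The form $h$ given by Theorem \ref{thm_katz} lies in $E(w')$ and determines $f$. Thus $\dim E(w)\le1+\dim E(w')$. Since $w'<p^{n-1}k(\sbar)$, the lemma follows by induction.
\end{proof}

\subsection{Hecke Algebras}\label{sec_hecke}
Let $Q$ be a finite, possibly empty, set of primes $v\notin\Sigma$ such that $v\equiv1\pmod p$ and $\rhobar(\Frob_v)$ has distinct eigenvalues. Choose one eigenvalue $\lambda_v$ for each $v\in Q$. Put $N_Q=N\prod_{v\in Q}v$. Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{v\in Q}(\Z/v\Z)^\times$, and let $\mathfrak a_Q\subset\Oh[\Delta_Q]$ be the augmentation ideal.

Let $\Gamma^0_Q\subset\Gamma_0(N_Q)$ consist of the matrices whose lower right entry has $p$-power order modulo $N$. Let $\Gamma_Q$ be the kernel of the map $\Gamma_Q^0\to\Delta_Q$ given by that entry. Both groups lie in $\Gamma_1(\ell_1)$, by Lemma \ref{lem_global}(4). Hence their compactified modular curves $X^0_Q$ and $X_Q$ are smooth and proper over $\Oh$, and carry the line bundle $\omega$ with $\omega^2\cong\Omega^1(\mathrm{cusps})$.

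For $u\in\F$, let $M_{Q,u}$ be the largest Hecke-stable direct summand of $H^0(X_Q,\omega^k)$ on which
\[
T_\ell-\tr\rhobar(\Frob_\ell),\quad\langle\ell\rangle-\chi(\ell)\quad(\ell\nmid pN_Q),\qquad U_v-\lambda_v\quad(v\in Q),\qquad T_p-u
\]
are nilpotent modulo $\varpi$. Let $\T_{Q,u}$ be the $\Oh$-algebra generated by \emph{all} Hecke and diamond operators on $M_{Q,u}$. The diamond operators of $(\Z/N\Z)^\times$ act by $\chi$, because they act through a quotient of order prime to $p$. Those at $Q$ make $\T_{Q,u}$ an $\Oh[\Delta_Q]$-algebra.

Since $\rhobar$ is absolutely irreducible, $M_{Q,u}$ consists of cusp forms. By \eqref{eq_level}, these are new at each $\ell\mid N$ and are killed by $U_\ell$. If a contributing newform has level prime to some $v\in Q$, the condition on $U_v$ selects exactly one of its two $v$-stabilizations. Thus $M_{Q,u}\otimes\Qpbar$ has a basis of eigenforms for all the operators. So $\T_{Q,u}$ is reduced, and it is zero or local with residue field $\F$. By the $q$-expansion principle, the pairing $(T,f)\mapsto a_1(Tf)$ is perfect \cite[Theorem 2.2]{Rib}:
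\begin{equation}\label{eq_dual}
\T_{Q,u}\cong\Hom_\Oh(M_{Q,u},\Oh).
\end{equation}

Define
\[
e_u=\dim_\F\ (\T_{\varnothing,u}/\varpi)\big/\bigl(T_\ell-\tr\rhobar(\Frob_\ell):\ell\nmid Np\bigr).
\]

\begin{proof}[Proof of Proposition \ref{prop_key}(1) and (2)]
By \eqref{eq_dual}, $e_u$ is the dimension of $(M_{\varnothing,u}/\varpi)\cap E(k)$. These subspaces of $E(k)$ lie in distinct generalized eigenspaces of $T_p$, so (1) follows from Lemma \ref{lem_count}. If $R_\sbar(k)_u\ne0$, apply Theorem \ref{thm_points} with $C_p$ one of its components. The resulting newform has $a_p(f)\equiv u$, so it lies in $M_{\varnothing,u}\otimes\Qpbar$. Hence $\T_{\varnothing,u}\ne0$ and $e_u\ge1$.
\end{proof}

\section{Patching}\label{sec_patch}
In this section we prove Proposition \ref{prop_key}(3). Fix $u$ with $e_u=1$, and write $\T_Q=\T_{Q,u}$ and $A=R_\sbar(k)_u$.

\subsection{Setup}
The first lemma is standard, and we include its proof.

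\begin{lem}\label{lem_free}
The algebra $\T_Q$ is free over $\Oh[\Delta_Q]$, and there is an isomorphism $\T_Q/\mathfrak a_Q\T_Q\cong\T_\varnothing$ respecting $T_\ell$ for $\ell\nmid N_Q$.
\end{lem}

\begin{proof}
The $\Delta_Q$-cover $X_Q\to X^0_Q$ is \'etale. This includes the cusps, because a parabolic element of $\Gamma_Q^0\subset\Gamma_1(\ell_1)$ is unipotent and so lies in $\Gamma_Q$. As $k\ge2$, the group $H^1(\omega^k)$ vanishes on every fiber of both curves, so $H^0(\omega^k)$ commutes with reduction modulo $\varpi$.

Let $D$ be the $\Oh$-dual of $H^0(X_Q,\omega^k)$. By \'etale descent, $D/(\varpi,\mathfrak a_Q)D$ is dual to $H^0(X^0_{Q,\F},\omega^k)$. By Riemann--Roch, this space has dimension $\rank_\Oh D/\#\Delta_Q$. Nakayama's lemma and a comparison of $\Oh$-ranks show that $D$ is free over $\Oh[\Delta_Q]$. In particular $D/\mathfrak a_QD$ is torsion free, so it is the dual of $H^0(X^0_Q,\omega^k)$. Pass to direct summands and use \eqref{eq_dual}. We find that $\T_Q$ is free, and that $\T_Q/\mathfrak a_Q\T_Q$ is the Hecke algebra $\T_Q^0$ defined in the same way from $X_Q^0$.

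No form contributing to $\T_Q^0$ is new at a prime $v\in Q$. Otherwise it would be Steinberg at $v$, and the eigenvalues of $\rhobar(\Frob_v)$ would have ratio $v\equiv1$. So the eigenforms of $\T^0_Q$ are the stabilizations of those of $\T_\varnothing$, one for each, and both algebras embed in the same product of copies of $\Qpbar$. Their generators agree away from $Q$. For $v\in Q$ we have $U_v^2-T_vU_v+\chi(v)v^{k-1}=0$. This gives $T_v\in\T_Q^0$ because $U_v$ is a unit, and $U_v\in\T_\varnothing$ by Hensel's lemma. Hence $\T^0_Q=\T_\varnothing$.
\end{proof}

Let $R_Q$ be the universal ring for deformations of $\rhobar$ that have determinant $\psi$ and are unramified outside $\Sigma\cup Q$. By \cite{Car94}, the representations of the eigenforms in $M_{Q,u}\otimes\Qpbar$ glue to a deformation $\rho^{\rm mod}_Q$ over $\T_Q$ with $\tr\rho_Q^{\rm mod}(\Frob_\ell)=T_\ell$ for $\ell\nmid pN_Q$. Its determinant is $\psi\kappa$, where $\kappa:G_\Q\to\Delta_Q$ is the natural character. As $\Delta_Q$ has odd order, we can form
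\[
\rho_Q=\rho_Q^{\rm mod}\otimes\kappa^{-1/2}.
\]
This defines a map $R_Q\to\T_Q$. Comparing traces, $\rho_Q$ reduces to $\rho_\varnothing$ modulo $\mathfrak a_Q$. The next lemma is the only place where we need $e_u\le1$.

\begin{lem}\label{lem_surj}
The map $R_Q\to\T_Q$ is surjective.
\end{lem}

\begin{proof}
Let $\T'$ be the image and $\mathfrak m'$ its maximal ideal. For $v\in Q$, the restriction $\rho_Q|_{G_{\Q_v}}$ is a sum of two characters with values in $\T'$ \cite[Lemma 2.44]{DDT}. By local-global compatibility and the condition on $U_v$, the summand of $\rho_Q^{\rm mod}|_{G_{\Q_v}}$ lifting the eigenvalue $\lambda_v$ is unramified. So the corresponding summand of $\rho_Q$ equals $\kappa^{-1/2}$ on $I_v$. It follows that $\T'$ contains $\Delta_Q$.

Hence $\mathfrak m'\T_Q$ contains $\mathfrak a_Q$. The image of $\T'$ in $\T_Q/\mathfrak a_Q\T_Q=\T_\varnothing$ contains all traces of $\rho_\varnothing$, and so all $T_\ell$ with $\ell\nmid Np$. Therefore $\dim_\F\T_Q/\mathfrak m'\T_Q\le e_u=1$, and $\T'=\T_Q$ by Nakayama's lemma.
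\end{proof}

Let $R_Q^\Box$ be the version of $R_Q$ with a framing at each prime of $\Sigma$. It is an algebra over
\[
R^{\rm loc}=R_\sbar^{\Box,\psi}\ctimes B,\qquad B=\widehat{\bigotimes}_{\ell\mid N}R_\ell,
\]
where $R_\sbar^{\Box,\psi}$ is the universal lifting ring of $\sbar$ with determinant $\psi$. Fix a lift representing the universal deformation over $R_\varnothing$, and lift it to one over each $R_Q$. These choices identify $R^\Box_Q$ with $R_Q\llbracket z_1,\dots,z_j\rrbracket$, where $j=4\#\Sigma-1$. Setting the $z_i$ to zero gives a map $R^{\rm loc}\to R_Q^\Box\to\T_\varnothing$. It classifies the local restrictions of $\rho_\varnothing$ and does not depend on $Q$.

\begin{lem}[Taylor--Wiles primes; {\cite[Theorem 2.49]{DDT}, \cite[Proposition 3.2.5]{Kis09a}}]\label{lem_TW}
There is an integer $t$ with the following property. For each $n\ge1$ there is a set $Q_n$ as in \S\ref{sec_hecke}, consisting of $t$ primes congruent to $1$ modulo $p^n$, such that $R^\Box_{Q_n}$ is topologically generated over $R^{\rm loc}$ by $g=t+\#\Sigma-2$ elements.
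\end{lem}

\subsection{Patching the Hecke Algebras}\label{sec_patching}

\begin{proof}[Proof of Proposition \ref{prop_key}(3)]
Set
\[
A_\infty=(A\ctimes B)\llbracket x_1,\dots,x_g\rrbracket,\qquad S_\infty=\Oh\llbracket y_1,\dots,y_t,z_1,\dots,z_j\rrbracket.
\]
By (A2), $A_\infty$ is reduced and flat over $A$, and
\[
\dim A_\infty=1+4+3(\#\Sigma-1)+g=1+t+j=\dim S_\infty.
\]
By (A1), it suffices to show that $A_\infty$ is Cohen--Macaulay.

Put $\T_n^\Box=\T_{Q_n}\llbracket z_1,\dots,z_j\rrbracket$. Lemmas \ref{lem_surj} and \ref{lem_TW} give a surjection $R^{\rm loc}\llbracket x_1,\dots,x_g\rrbracket\surj\T_n^\Box$. The target is reduced and $\Oh$-flat. At each of its $\Qpbar$-points, the lift $r$ of $\sbar$ is crystalline of weights $\{0,k-1\}$ with $u(r)=u$, because $\kappa$ is residually trivial and unramified at $p$. So the surjection factors through $A_\infty$.

Send the elements $1+y_i$ to generators of the cyclic factors of $\Delta_{Q_n}$, so that $\T_n^\Box$ becomes an $S_\infty$-algebra. Let $\mathfrak n$ be the maximal ideal of $S_\infty$, and let $d=\rank_\Oh\T_\varnothing$. For $n\ge m$ we have surjections
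\[
A_\infty\surj\T_n^\Box/\mathfrak n^m\T_n^\Box\surj\T_\varnothing/\varpi^m.
\]
The middle term is an $S_\infty/\mathfrak n^m$-algebra that is free of rank $d$, by Lemma \ref{lem_free} and because $(1+y_i)^{p^n}-1\in\mathfrak n^m$. For fixed $m$ there are finitely many such diagrams up to isomorphism. As in \cite{TW}, the pigeonhole principle gives one for each $m$, compatibly with reduction. The inverse limit is a pair of surjections
\[
A_\infty\surj\T_\infty\surj\T_\varnothing,
\]
where $\T_\infty$ is a local $S_\infty$-algebra that is free of rank $d$. On $R^{\rm loc}$, the composite is the map fixed before Lemma \ref{lem_TW}.

Being finite free over $S_\infty$, the ring $\T_\infty$ is Cohen--Macaulay, and all its components have dimension $\dim S_\infty=\dim A_\infty$. Thus the support of $\T_\infty$ is a union of irreducible components of $\Spec A_\infty$.

Let $C$ be any irreducible component of $\Spec A_\infty$. By (A2), it is given by a component $C_p$ of $\Spec A$ and components $C_\ell$ of $\Spec R_\ell$ for $\ell\mid N$. The newform of Theorem \ref{thm_points} defines a point of $\Spec\T_\varnothing\subset\Spec\T_\infty$ that lies on $C$ and on no other component. Hence $C\subset\Spec\T_\infty$. Since $A_\infty$ is reduced, the map $A_\infty\to\T_\infty$ is an isomorphism, and $A_\infty$ is Cohen--Macaulay.
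\end{proof}

\section{Application to Crystalline Deformation Rings}\label{sec_app}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $k=1$, then $\rbar$ is unramified, and its crystalline lifts of weights $\{0,0\}$ are its unramified lifts. These are the lifts of the matrix $\rbar(\Frob_p)$ with a given determinant, so $R_\rbar(1)$ is a power series ring over $\Oh$.

Assume that $k\ge2$ and $R_\rbar(k)\ne0$. Put $\sbar=\rbar$ in cases (a) and (c), and $\sbar=\chi_1\oplus\chi_2$ in case (b). Let $e_u$ be the integers that Proposition \ref{prop_key} attaches to $\sbar$, and let
\[
W=\{u\in\F:R_\rbar(k)_u\ne0\}.
\]
By Proposition \ref{prop_key}(2), together with Corollary \ref{cor_descent} in case (b), we have $e_u\ge1$ for every $u\in W$. We claim that
\begin{equation}\label{eq_claim}
\sum_{u\in W}e_u\le1.
\end{equation}
Granting this, $W$ has a single element $u$, so that $R_\rbar(k)=R_\rbar(k)_u$, and $e_u=1$. The theorem then follows from Proposition \ref{prop_key}(3), again with Corollary \ref{cor_descent} in case (b).

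If $k(\rbar)=k(\sbar)$, the claim is Proposition \ref{prop_key}(1) with $n=1$. This covers (a) and (c). In case (b), write $\chi_1|_{I_p}=\epsilon^b$ and $\chi_2|_{I_p}=\epsilon^a$ with $1\le b\le p-1$ and $0\le a\le p-2$. The extension is wildly ramified since $\chi_1\ne\chi_2$, and it is not tr\`es ramifi\'ee since $\chi_1/\chi_2\ne\epsilon$. By definition \cite[\S4]{Edi},
\[
k(\rbar)=1+p\min(a,b)+\max(a,b),
\]
and $k(\sbar)$ is given by the same formula, except that $b=p-1$ is replaced by $b=0$. So $k(\rbar)=k(\sbar)$ unless $\chi_1$ is unramified.

Suppose that $\chi_1$ is unramified. Then $k(\rbar)=p(a+1)=pk(\sbar)$, so $k<p^2k(\sbar)$ and $\sum_{u\in\F}e_u\le2$. Put $u_1=\chi_1(\Frob_p)$, and let $\widetilde\chi_1$ be the Teichm\"uller lift of $\chi_1$. The crystalline lift $r=\widetilde\chi_1\oplus\psi\widetilde\chi_1^{-1}$ of $\sbar$ has $u(r)=u_1$, so $e_{u_1}\ge1$. On the other hand $u_1\notin W$. Indeed, a lift $r$ of $\rbar$ with $u(r)=u_1$ would have an unramified quotient reducing to $\chi_1$, and $\chi_1$ is not a quotient of $\rbar$. This proves \eqref{eq_claim}.
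\end{proof}

\begin{remark}
Although we did not use it, Emerton's theorem that $R_\rbar(k)[\alpha_p]$ is Cohen--Macaulay for every $k\ge2$ \cite[\S4.1]{Bao} follows from the same argument. This ring is the product of the local rings $R_\rbar(k)_u[\alpha_p]$ for $u\in W$. In case (b), $\alpha_p(r)$ depends only on the trace of $r$, so flatness gives $V_u[\alpha_p]=V_u\otimes_{P_u}P_u[\alpha_p]$. By (A1) we may therefore assume (a) or (c).

The map $A\to\T_n^\Box$ extends to $A[\alpha_p]$ by $\alpha_p\mapsto\kappa^{-1/2}(\Frob_p)T_p$, as one checks on $\Qpbar$-points. Since $\T_\varnothing$ is generated by the $T_\ell$ with $\ell\nmid N$, the proof of Lemma \ref{lem_surj} gives $\T'[T_p]=\T_Q$ for any value of $e_u$. As $A[\alpha_p]$ has the same generic fiber as $A$, the argument of \S\ref{sec_patching} then applies unchanged with $A[\alpha_p]$ in place of $A$.
\end{remark}

\end{document}
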